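\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\usepackage{hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spherevol}{SphereVol}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dF}{\mathbf{d}_{\mathcal F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}

\begin{document}
\title{A short construction of spherical minimal surfaces for hyperbolic groups}
\author{Claude}
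\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a closed oriented manifold of negative curvature, with fundamental group $\Gamma$, and the unit sphere $S^\infty$ of $\ell^2(\Gamma)$. A.~Song proved that the spherical volume of the manifold is the mass of a mass-minimizing cycle in the ultralimit of $S^\infty/\Gamma$, whose support meets the singular set discretely. We give a short proof of this theorem and of its extension to homology classes of torsion-free hyperbolic groups. We keep Song's idea of deforming the ultralimit, and replace the approximation theory around it by one recovery statement.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{spherical volume} goes back to Besson--Courtois--Gallot \cite{BCG91}, and its computation for locally symmetric spaces of rank one lies at the heart of their entropy rigidity theorem \cite{BCG95}. It is an infimum of areas in a space which is not locally compact. Song \cite{Song24} showed that in negative curvature the infimum is attained once this space is suitably enlarged. Our purpose is to give a simpler proof.

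Fix a closed oriented Riemannian manifold $M$ of dimension $n\geq2$ and negative curvature, and put $\Gamma=\pi_1(M)$. The left regular representation makes $\Gamma$ act on the unit sphere $S^\infty$ of the real Hilbert space $\ell^2(\Gamma)$. If $\phi:\tilde M\to S^\infty$ is smooth and equivariant, the pull-back of the round metric $\mathbf g$ descends to $M$, and one sets
$$\spherevol(M):=\inf_\phi\Vol(M,\phi^*\mathbf g).$$
Given a non-principal ultrafilter $\omega$ on $\mathbb N$, the ultralimit $(S^\infty/\Gamma)_\omega$ is the quotient of a Hilbert sphere by the ultrapower of $\Gamma$. Its \emph{singular set} is the image of the vectors with nontrivial stabilizer.

\begin{theo}[Song]\label{main}
The space $(S^\infty/\Gamma)_\omega$ contains a mass-minimizing $n$-cycle $T$ with $\M(T)=\spherevol(M)$, such that $\spt T$ meets the singular set in a discrete set.
\end{theo}

Cycles are integral currents without boundary in the sense of Ambrosio--Kirchheim \cite{AK00}. We call $U$ \emph{homologous} to $T$ if $U=T+\partial R$ for an integral current $R$, with no condition on its support, and $T$ is \emph{mass-minimizing} if $\M(T)\leq\M(U)$ for all such $U$. In a closed Riemannian manifold, minimizers exist in every homology class by Federer--Fleming \cite{FF60}. In $S^\infty/\Gamma$ there is no nonzero minimizer at all \cite[Remark 3.8]{Song22}, whence the ultralimit.

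We also prove the general form of Song's result, for every nonzero homology class of degree at least $2$ of a torsion-free hyperbolic group. This is Theorem \ref{general}. It includes the positivity of the spherical volume and the fact that $T$ is a limit of a minimizing sequence.

\subsection{Motivations and related works}

\textbf{Song's proof.} To our knowledge, \cite{Song24} contains the only earlier proof. We take the following ideas from it: the orthogonality of vectors fixed by non-commuting elements, the resulting Margulis lemma and linear filling inequality in the thin part, the $1$-Lipschitz deformation followed by a conical contraction, and the rescaling of the metric to obtain bounded geometry. We prove everything that we need about them; no statement of \cite{Song24} is used.

What we remove is most of the remaining machinery. Song pulls minimizing sequences and competitors tight by repeated use of Ekeland's principle, controls the Gromov--Hausdorff limits of their supports, and passes through polyhedral chains in general position. His deformation is built from a decomposition into induced representations and three auxiliary spherical quotients. He then runs the approximation argument twice, once for the mass of the limit and once for its minimality. Here the deformation is one formula on a countable set, and one approximation argument applies to an arbitrary minimizing sequence and an arbitrary competitor.

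\medskip
\textbf{Minimal surfaces in ultralimits.} Wenger \cite{Wenger14} used ultralimits to solve Plateau problems without local compactness. Stadler \cite{Stadler26} recently lifted chains from ultralimits of $\mathrm{CAT}(0)$ spaces and corrected them by errors of small flat norm. Proposition \ref{recovery} follows a similar scheme, in a space where the injectivity radius is not bounded below. Compactly supported approximations are usually obtained from isoperimetric inequalities, as in \cite[Theorem 10.6]{AK00} and \cite[Section 4]{HKS}. We use instead an elementary slicing argument, which may well be folklore.

\subsection{Strategy of proof}

\textbf{Preliminaries.} By Wenger's compactness theorem, a minimizing sequence $C_i$ has a limit $T_0$ in the ultralimit, of mass at most the spherical volume. The task is to bound from below the mass of every cycle homologous to $T_0$. Call a cycle \emph{tame} if it can be approximated, in mass and boundary mass, by currents with compact support in the regular part.

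\medskip
\textbf{Deformation.} Every cycle $U$ is homologous to a tame cycle $U^*$, of no larger mass, whose support meets the singular set discretely (Proposition \ref{deformation}).

\medskip
\textbf{Recovery.} Every tame cycle $U=T_0+\partial R$ is a limit of admissible cycles in $S^\infty/\Gamma$ whose masses are asymptotically at most $\M(U)$ (Proposition \ref{recovery}). To see this, we truncate $U$ and $R$ to compactly supported currents $U'$ and $R'$ in the regular part, and copy these into $S^\infty/\Gamma$ by maps $\ell_i$ with Lipschitz constants close to $1$. The cycle $C_i+\partial(\ell_i)_\sharp R'$ is admissible by construction. It differs from $(\ell_i)_\sharp U'$ by a current which has small boundary and is weakly small in the thick part. Adding a boundary makes the mass of such a current small.

\medskip
Together, the two statements give $\spherevol(M)\leq\M(U^*)\leq\M(U)$ for every $U$ homologous to $T_0$. So $T=T_0^*$ has all the required properties.

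\subsection{Organization}

\textbf{Section \ref{sec:plateau}} contains the tools that do not depend on hyperbolicity. \textbf{Section \ref{sec:hyp}} treats the thin part and the deformation. \textbf{Section \ref{sec:final}} proves the recovery statement and the theorem. The \textbf{Appendix} states the facts (C1)--(C3) and (G1)--(G2), and the two theorems of Wenger, that we quote about currents and hyperbolic groups.

\section{The spherical Plateau problem}\label{sec:plateau}

\subsection{Setup}

In this section $\Gamma$ is an infinite countable torsion-free group and $n\geq2$. We give the unit sphere $S^\infty$ of $H=\ell^2(\Gamma)$ its angular metric $d$, put $X=S^\infty/\Gamma$, and write $[v]\in X$ for the class of $v$. Since $\langle gv,w\rangle\to0$ as $g\to\infty$, the action is proper and free. The space $X$ is a complete classifying space for $\Gamma$, of diameter at most $\pi/2$. The function
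$$\rho([v]):=\tfrac12\inf_{g\neq1}d(v,gv)$$
is $1$-Lipschitz, with values in $(0,1)$. The closed ball of radius $\rho([v])/2$ about $v$ projects isometrically onto the corresponding ball about $[v]$.

For a complete metric space $Y$, let $\I_k(Y)$ be the group of integral $k$-currents and $\I_k^c(Y)$ the subgroup of those with compact support. Put $\N(Q)=\M(Q)+\M(\partial Q)$. For locally Lipschitz contractible spaces, such as $X$, the homology of $\I_*^c$ is naturally isomorphic to singular homology \cite{Mitsuishi}. Thus $h\in H_n(\Gamma;\mathbb Z)$ determines a coset $\mathscr C(h)$ of $\partial\I_{n+1}^c(X)$, which contains $0$ only if $h=0$.

\begin{definition}[\cite{Song22}]
Put $\spherevol(h):=\inf\{\M(C);\ C\in\mathscr C(h)\}$. A \emph{spherical Plateau solution} for $h$ is a limit, for the intrinsic flat distance $\dF$, of cycles $C_i\in\mathscr C(h)$ with $\M(C_i)\to\spherevol(h)$.
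\end{definition}

As in \cite{Song24}, we quote the agreement of the two definitions of spherical volume: if $M$ is as in the introduction and $h_M$ is its fundamental class, then
\begin{equation}\label{twodefs}
\spherevol(M)=\spherevol(h_M).
\end{equation}
See \cite[Section 3.5]{Song22} and \cite{Brunnbauer08}. This is used only to deduce Theorem \ref{main} from Theorem \ref{general}.

\subsection{Spherical Plateau solutions and ultralimits}

Let $H_\omega$, $S_\omega$, $X_\omega$ be the ultralimits of $H$, $S^\infty$, $X$, and let $\Gamma_\omega$ be the ultrapower of $\Gamma$. ``Almost every $i$'' refers to $\omega$. Choosing almost optimal group elements at each index, we see that $X_\omega=S_\omega/\Gamma_\omega$ and
$$d([v],[w])=\min_{g\in\Gamma_\omega}d(v,gw),\qquad \rho([v]):=\lim_\omega\rho([v_i])=\tfrac12\min_{g\in\Gamma_\omega\setminus\{1\}}d(v,gv).$$
So the singular set of $X_\omega$ is the closed set $\Sing=\{\rho=0\}$. On its complement $\Reg$, balls of radius $\rho/2$ lift isometrically as before.

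A \emph{test sequence} is a sequence of tuples $\phi_i=(f_i,\pi_i^1,\dots,\pi_i^k)$ of uniformly bounded, uniformly Lipschitz functions on $X$. It has an ultralimit $\phi_\omega$, a tuple of functions on $X_\omega$. For $Q_i\in\I_k(X)$ and $Q\in\I_k(X_\omega)$, we write
$$Q_i\rightharpoonup Q\quad\text{if}\quad\lim_\omega Q_i(\phi_i)=Q(\phi_\omega)\text{ for every test sequence.}$$

We will use that the continuity axiom of currents holds along $\omega$: if uniformly bounded, uniformly Lipschitz tuples $\psi_i$ converge pointwise along $\omega$ to $\psi$ on $\spt Q$, then $\lim_\omega Q(\psi_i)=Q(\psi)$. Indeed, $\spt Q$ is separable, and any countable family of $\omega$-limits is realized along one ordinary subsequence.

\begin{lemme}\label{limit}
Let $C_i\in\mathscr C(h)$ satisfy $\M(C_i)\to\spherevol(h)$. After passing to a subsequence and renumbering, there is a cycle $T_0\in\I_n(X_\omega)$ with
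$$\dF(C_i,T_0)\to0,\qquad C_i\rightharpoonup T_0,\qquad\M(T_0)\leq\spherevol(h).$$
\end{lemme}

\begin{proof}
Theorem \ref{compactness} gives isometric embeddings $j_i:X\to Y$ such that $(j_i)_\sharp C_i$ converges in the flat norm to a cycle $Q$. Mass is lower semicontinuous on open sets. Hence $\M(Q)\leq\spherevol(h)$, and every $y\in\spt Q$ is the limit of points $j_i(x_i)$. Sending $y$ to the class of $(x_i)$ defines an isometric embedding $\iota:\spt Q\to X_\omega$. Put $T_0=\iota_\sharp Q$.

Given a test sequence, extend $\phi_i\circ j_i^{-1}$ to a tuple $\psi_i$ on $Y$ with the same bounds. Flat convergence gives $C_i(\phi_i)-Q(\psi_i)\to0$. On $\spt Q$, the $\psi_i$ converge along $\omega$ to $\phi_\omega\circ\iota$. So $\lim_\omega C_i(\phi_i)=T_0(\phi_\omega)$.
\end{proof}

\subsection{Approximation by currents with compact supports}

\begin{lemme}\label{truncation}
Let $Y$ be a complete metric space, $k\geq1$, $Q\in\I_k(Y)$ and $\epsilon>0$. There is $Q'\in\I_k^c(Y)$ with $\spt Q'\subset\spt Q$ and $\N(Q-Q')\leq\epsilon$.
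\end{lemme}

\begin{proof}
Start with $Q_0=Q$. Given $Q_{j-1}$, choose a compact set $K_j$ whose complement has measure at most $\epsilon4^{-j}/2$ for $\|Q_{j-1}\|+\|\partial Q_{j-1}\|$. By (C1), for some $s\in(0,2^{-j})$ the current $Q_j=Q_{j-1}\llcorner\{\dist(\cdot,K_j)\leq s\}$ is integral and
$$\N(Q_j-Q_{j-1})\leq(1+2^j)\,\epsilon4^{-j}/2\leq\epsilon2^{-j}.$$
So $Q_j$ converges for $\N$ to an integral current $Q'$ with $\N(Q-Q')\leq\epsilon$. The support of $Q'$ lies in $\spt Q$ and within distance $2^{-j}$ of $K_j$ for every $j$. It is totally bounded, hence compact.
\end{proof}

\subsection{Copying compact sets from the ultralimit}

\begin{lemme}\label{copy}
Let $K\subset\Reg$ be compact. There are Lipschitz maps $\ell_i:K\to X$, defined for almost every $i$, such that $\lim_\omega\Lip(\ell_i)\leq1$ and every $Q\in\I_n(X_\omega)$ supported in $K$ satisfies
$$(\ell_i)_\sharp Q\rightharpoonup Q,\qquad\lim_\omega\dF((\ell_i)_\sharp Q,Q)=0.$$
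\end{lemme}

\begin{proof}
Let $r=\frac1{10}\min_K\rho$. Cover $K$ by finitely many open balls of radius $r$, with centers $[v_a]\in K$, and take a subordinate Lipschitz partition of unity $(\chi_a)$ on $K$. Let $K_a$ be the set of points of $K$ at distance at most $2r$ from $[v_a]$, and $s_a:K_a\to S_\omega$ its isometric lift near $v_a$. If $K_a$ meets $K_b$, exactly one $g_{ab}\in\Gamma_\omega$ satisfies $d(v_a,g_{ab}v_b)\leq4r$, and then $s_a=g_{ab}s_b$ on $K_a\cap K_b$. Stabilizers are trivial over $\Reg$, so $g_{ab}g_{bc}=g_{ac}$ whenever $K_a\cap K_b\cap K_c\neq\varnothing$. Representatives $g^i_{ab}\in\Gamma$ satisfy these finitely many relations for almost every $i$.

The closed span $H_1$ of the sets $s_a(K_a)$ is separable. Represent the vectors of an orthonormal basis of $H_1$ by sequences in $H$, and apply Gram--Schmidt at each index $i$, choosing an arbitrary new orthonormal vector if a step degenerates. This changes no ultralimit. We obtain linear isometries $L_i:H_1\to H$ such that $(L_iv)$ represents $v$ for every $v\in H_1$. Define
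$$t^i_{ab}=g^i_{ab}L_is_b\ \text{ on }K_a\cap K_b,\qquad w^i_a=\sum_b\chi_b\,t^i_{ab}\ \text{ on }K_a.$$
Each $t^i_{ab}$ is $1$-Lipschitz, and $(t^i_{ab}(x))$ represents $s_a(x)$. By compactness, $\epsilon_i:=\max_{a,b}\sup|t^i_{ab}-t^i_{aa}|$ tends to $0$ along $\omega$. Moreover $|w^i_a-L_is_a|\leq\epsilon_i$, and $w^i_a=g^i_{ac}w^i_c$ on $K_a\cap K_c$. So
$$\ell_i:=\big[\,w^i_a/|w^i_a|\,\big]\quad\text{on }K_a$$
is a well-defined map $K\to X$, and $(\ell_i(x))$ represents $x$.

Suppose $d(x,y)\leq r$ and $\chi_a(x)>0$. Both points lie in $K_a$, and in every $K_b$ for which $\chi_b(x)$ or $\chi_b(y)$ is nonzero. Summing over these $b$,
$$w^i_a(x)-w^i_a(y)=\sum_b\chi_b(x)\big(t^i_{ab}(x)-t^i_{ab}(y)\big)+\sum_b\big(\chi_b(x)-\chi_b(y)\big)\big(t^i_{ab}(y)-t^i_{aa}(y)\big).$$
This has norm at most $(1+O(\epsilon_i))|s_a(x)-s_a(y)|$. As $|w^i_a|\geq1-\epsilon_i$, we get $d(\ell_ix,\ell_iy)\leq(1+O(\epsilon_i))d(x,y)$. In particular the $\ell_i$ are equicontinuous, so
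$$\eta_i:=\tfrac1i+\sup_{x,y\in K}|d(\ell_ix,\ell_iy)-d(x,y)|$$
tends to $0$ along $\omega$. This takes care of the pairs with $d(x,y)>r$, and gives $\lim_\omega\Lip(\ell_i)\leq1$.

For a test sequence, $\phi_i\circ\ell_i$ converges along $\omega$ to $\phi_\omega$ on $K$, so $(\ell_i)_\sharp Q\rightharpoonup Q$. Finally, extend the metrics of $K$ and $X$ to $K\sqcup X$ by
$$d(x,y)=\eta_i+\min_{x'\in K}\big(d(x,x')+d(\ell_ix',y)\big)\qquad(x\in K,\ y\in X),$$
and embed this space isometrically in a Banach space. The straight homotopy from $x$ to $\ell_ix$ has speed $\eta_i$, so (C2) gives $\dF((\ell_i)_\sharp Q,Q)=O(\eta_i)\N(Q)$.
\end{proof}

\subsection{Weak convergence in the thick part}

To apply Theorem \ref{flat}, we let $X'$ be the set $X$ with the distance ratio metric, familiar from quasiconformal analysis \cite{GO79}:
$$d'(x,y)=\log\Big(1+\frac{d(x,y)}{\min\{\rho(x),\rho(y)\}}\Big).$$
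The triangle inequality follows from $\rho(y)\leq\rho(x)+d(x,y)$, which gives
$$1+\frac{d(x,z)}{\rho(x)}\leq\Big(1+\frac{d(x,y)}{\rho(x)}\Big)\Big(1+\frac{d(y,z)}{\rho(y)}\Big).$$
The identity $X'\to X$ is $2$-Lipschitz, and its inverse is $\delta^{-1}$-Lipschitz on $\{\rho\geq\delta\}$.

The $d'$-ball of radius $1/5$ about $x$ lies in the closed $d$-ball of radius $\rho(x)/4$. The latter is a convex spherical ball on which $\frac25d\leq\rho(x)d'\leq\frac43d$. Hence $X'$ is complete, and geodesic contractions in these balls show that $X'$ satisfies the hypothesis of Theorem \ref{flat}.

\begin{lemme}\label{thick}
Let $\delta>0$, and let $Q_j\in\I^c_n(X)$ be supported in $\{\rho\geq\delta\}$, with $\sup_j\N(Q_j)<\infty$ and $Q_j\to0$ weakly. Then $\M(Q_j+\partial W_j)\to0$ for some $W_j\in\I^c_{n+1}(X)$.
\end{lemme}

\begin{proof}
The push-forwards of the $Q_j$ to $X'$ are bounded for $\N$ and tend weakly to $0$. By Theorem \ref{flat}(1), they tend to $0$ in the flat norm of $X'$. Pushing back to $X$ gives $W_j\in\I_{n+1}(X)$ with $\M(Q_j+\partial W_j)\to0$. By Lemma \ref{truncation}, the $W_j$ can be taken with compact support.
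\end{proof}

\section{Hyperbolic groups and the thin part}\label{sec:hyp}

For the rest of the paper, $\Gamma$ is an infinite torsion-free hyperbolic group.

\subsection{Limits of the regular representation}

The next lemma is the limit form of \cite[Lemma 3.1]{Song24}. Our proof uses the classical paradoxical decomposition of the free group.

\begin{lemme}\label{orthogonal}
Let $g,g'\in\Gamma_\omega$ be non-commuting elements, and let $v,w\in H_\omega$ satisfy $gv=v$ and $g'w=w$. Then $v\perp w$.
\end{lemme}

\begin{proof}
With $m$ as in (G2), the elements $a_i=g_i^m$ and $b_i=(g_i')^m$ freely generate a subgroup $F_i$ for almost every $i$. Choose representatives $t$ of the cosets $F_it$. Let $E_i\subset\Gamma$ be the set of products $\gamma t$ where the reduced word $\gamma\in F_i$ begins with $a_i^{\pm1}$. The sets $a_i^k(\Gamma\setminus E_i)$, $k\in\mathbb Z$, are pairwise disjoint, and so are the sets $b_i^kE_i$.

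Since $(a_i)$ fixes $v=(v_i)$, the number $\lim_\omega\sum_{x\in a_i^k(\Gamma\setminus E_i)}v_i(x)^2$ does not depend on $k$. These numbers have finite sum over $k$, so they vanish. Thus $v$ is represented by functions supported in $E_i$. In the same way, $w$ is represented by functions supported in $\Gamma\setminus E_i$.
\end{proof}

\subsection{A Margulis type lemma and fillings}

\begin{coro}\label{margulis}
There is $\delta>0$ such that any two elements of $\Gamma$ which move the same vector of $S^\infty$ by at most $10\delta$ commute.
\end{coro}

\begin{proof}
Otherwise some unit vector of $H_\omega$ is fixed by two non-commuting elements, and is orthogonal to itself.
\end{proof}

We fix this $\delta$ from now on. For $z\in\Gamma\setminus\{1\}$, consider the F{\o}lner vectors
\begin{equation}\label{folner}
u(z,N):=N^{-1/2}\,\mathbf 1_{\{z,z^2,\dots,z^N\}}\in S^\infty.
\end{equation}
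They tend weakly to $0$ as $N\to\infty$, and $|z^pu(z,N)-u(z,N)|^2\leq2|p|/N$. The following is a version of \cite[Lemma 4.2]{Song24}.

\begin{lemme}\label{thin}
If $B\in\I^c_n(X)$ is supported in $\{\rho\leq3\delta\}$, there is $W\in\I^c_{n+1}(X)$ with
$$\M(B+\partial W)\leq n2^{n+1}\,\M(\partial B).$$
\end{lemme}

\begin{proof}
Let $K=\spt B$. For $[v]\in K$, the nontrivial elements moving $v$ by at most $10\delta$ lie in a unique maximal cyclic subgroup $\sigma(v)$, by Corollary \ref{margulis} and (G1). One of them moves $v$ by less than $7\delta$, so $\sigma(v)$ is locally constant. Also $\sigma(gv)=g\sigma(v)g^{-1}$. Splitting $K$ into finitely many open and closed pieces, we may assume that all the $\sigma(v)$ are conjugate to one subgroup $\sigma=\langle z\rangle$. As $\sigma$ is its own normalizer,
$$\tilde K:=\{v\in S^\infty;\ [v]\in K,\ \sigma(v)=\sigma\}\longrightarrow K$$
is a locally isometric covering with deck group $\sigma$.

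Number the sheets by $\mathbb Z$ over each member of a finite trivializing cover, and average these numberings with a Lipschitz partition of unity. We obtain $\tau:\tilde K\to\mathbb R$, with bounded local Lipschitz constant, such that $\tau(zv)=\tau(v)+1$. Let $c:\mathbb R\to H$ be the piecewise affine path with $c(k)=z^ku(z,N)$ for $k\in\mathbb Z$, and put $w=c\circ\tau$. This map is $\sigma$-equivariant. As $N\to\infty$, its local Lipschitz constant tends to $0$, while $|w(v)|\to1$ and $\langle w(v),v\rangle\to0$. The last limit is uniform because $\tilde K/\sigma$ is compact.

So for large $N$, the map $w$ is locally $1$-Lipschitz and $|(1-t)v+tw(v)|\geq1/2$ for $t\in[0,1]$. Normalizing this vector defines a Lipschitz homotopy $\Theta:[0,1]\times K\to X$ starting at the inclusion. It is $4$-Lipschitz in $t$ and locally $2$-Lipschitz on $K$. The image of $\Theta_1$ lies in a Lipschitz loop and $n\geq2$, so $(\Theta_1)_\sharp B=0$ by (C3). With $W=\Theta_\sharp([0,1]\times B)$, (C2) gives $B+\partial W=-\Theta_\sharp([0,1]\times\partial B)$ and the required bound.
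\end{proof}

\subsection{Positivity of the spherical volume}

\begin{coro}\label{positive}
If $h\in H_n(\Gamma;\mathbb Z)$ is nonzero, then $\spherevol(h)>0$.
\end{coro}

\begin{proof}
Suppose that $C\in\mathscr C(h)$ has very small mass. By (C1), for some $s\in(\delta,2\delta)$ the current $Q=C\llcorner\{\rho>s\}$ is integral and $\N(Q)$ is small, both in $X$ and in $X'$. We apply Theorem \ref{flat}(2) twice in $X'$. First, $\partial Q=\partial E$, where $E$ has small mass and compact support close to $\{\rho=s\}$, hence inside $\{\rho\leq3\delta\}$. Second, the small cycle $Q-E$ bounds a compactly supported current. The cycle $C-Q+E$ does so too, by Lemma \ref{thin}. Therefore $h=0$.
\end{proof}

\subsection{The deformation map}

\begin{definition}
A cycle $U\in\I_n(X_\omega)$ is \emph{tame} if $\N(U-U_j)\to0$ for some $U_j\in\I^c_n(X_\omega)$ supported in $\Reg$.
\end{definition}

The map $\D$ and the contraction $\Psi$ below are modeled on \cite[Section 3.5 and Lemma 4.1]{Song24}.

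\begin{prop}\label{deformation}
Every cycle $U\in\I_n(X_\omega)$ is homologous to a tame cycle $U^*$ such that $\M(U^*)\leq\|U\|(\Reg)$ and $\spt U^*\cap\Sing$ is discrete.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of centralizers of nontrivial elements of $\Gamma_\omega$. By (G1), each $\sigma\in\mathcal A$ is an ultraproduct of maximal cyclic subgroups $\langle z_i\rangle$ and is its own normalizer. Moreover, nontrivial elements of distinct members of $\mathcal A$ never commute. Let $H_\sigma$ be the closed span of the vectors fixed by some nontrivial element of $\sigma$. These subspaces are pairwise orthogonal by Lemma \ref{orthogonal}, and $gH_\sigma=H_{g\sigma g^{-1}}$. Write $P_\sigma$ for the projection onto $H_\sigma$, and $P_0$ for the projection onto the orthogonal complement of all the $H_\sigma$.

\medskip
\emph{Step 1: countably many choices.} Take a countable set $\mathcal V\subset S_\omega$ projecting onto a dense subset of $\spt U$. The set $\Sigma_0$ of those $\sigma$ with $P_\sigma\mathcal V\neq\{0\}$ is countable. Choose a countable subgroup $G\subset\Gamma_\omega$ which contains
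\begin{itemize}
\item for all $v,w\in\mathcal V$, an element $g$ with $d(v,gw)=d([v],[w])$;
\item for any two conjugate members of $\Sigma_0$, an element conjugating one to the other.
\end{itemize}
By the first condition and density, a $G$-equivariant $L$-Lipschitz map $G\mathcal V\to S_\omega$ induces an $L$-Lipschitz map $\spt U\to X_\omega$, which we denote by the same letter. The same holds for homotopies. Let $\Sigma$ be the set of $G$-conjugates of members of $\Sigma_0$.

For one $\sigma$ in each $G$-conjugacy class in $\Sigma$, let $u_\sigma\in S_\omega$ be represented by the vectors $u(z_i,N_i)$ of \eqref{folner}. If $N_i$ grows fast enough, a diagonal argument shows that $u_\sigma$ is fixed by $(z_i)$ and by the countable group $\sigma\cap G$, and is orthogonal to the countable set $G\mathcal V$. Set $u_{g\sigma g^{-1}}=gu_\sigma$ for $g\in G$. This is consistent because $\sigma$ is its own normalizer. Then $u_\sigma\in H_\sigma$ for all $\sigma\in\Sigma$, and
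$$\mathcal Z:=\{[u_\sigma];\ \sigma\in\Sigma\}\subset\Sing.$$
If $\sigma,\sigma'\in\Sigma$ are conjugate in $\Gamma_\omega$, they are conjugate by an element of $G$, so $[u_\sigma]=[u_{\sigma'}]$. Otherwise $u_\sigma\perp gu_{\sigma'}$ for all $g\in\Gamma_\omega$. Hence distinct points of the countable set $\mathcal Z$ are at distance $\pi/2$.

\medskip
\emph{Step 2: the deformation.} Any $v\in G\mathcal V$ equals $P_0v+\sum_{\sigma\in\Sigma}P_\sigma v$. Put
$$\D(v):=P_0v+\sum_{\sigma\in\Sigma}|P_\sigma v|\,u_\sigma.$$
By orthogonality, $\D$ takes values in $S_\omega$ and is $1$-Lipschitz. It is $G$-equivariant, and $\langle\D(v),v\rangle=|P_0v|^2\geq0$. So normalizing $(1-t)v+t\D(v)$ gives an equivariant Lipschitz homotopy, and $U^*:=\D_\sharp U$ is homologous to $U$.

The image of $\D$ lies in the set $\mathcal E$ of unit vectors $y=P_0y+\sum_{\sigma\in\Sigma}t_\sigma u_\sigma$ with all $t_\sigma\geq0$. Let $y\in\mathcal E$, and let $e$ be a unit vector fixed by a nontrivial element of $\sigma\in\mathcal A$. Then $\langle y,e\rangle\leq|P_\sigma y|$, and the right side equals $\langle y,u_\sigma\rangle$ if $\sigma\in\Sigma$ and $0$ otherwise. Therefore
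\begin{equation}\label{nearest}
\dist([y],\Sing)=\min_{\sigma\in\Sigma}d(y,u_\sigma)\quad\text{if $y\in\mathcal E$ and the left side is less than $\pi/2$.}
\end{equation}
It follows that the closure of the image of $\mathcal E$ in $X_\omega$ meets $\Sing$ only in $\mathcal Z$. In particular $\spt U^*\cap\Sing$ is discrete.

Consider the $1$-Lipschitz function $r(x):=\dist(\D(x),\Sing)$ on $\spt U$. Since $\langle v,e\rangle\leq|P_\sigma v|=|P_\sigma\D(v)|$ for $v\in\mathcal V$ and $e$ as above, we have $r\leq\dist(\cdot,\Sing)$. So $\{r>0\}\subset\Reg$. The set $\{r=0\}$ is mapped into the countable set $\mathcal Z$, and by (C3) it contributes nothing to $U^*$. Thus
\begin{equation}\label{regpart}
U^*=\D_\sharp(U\llcorner\{r>0\}),\qquad\M(U^*)\leq\|U\|(\Reg).
\end{equation}

\medskip
\emph{Step 3: tameness.} Given $s\in(0,\frac1{10})$, choose $s'\in(0,s)$ such that $U'=U\llcorner\{r>s'\}$ is integral. Given $t\in(0,1)$, let $\psi$ be the continuous function with $\psi(x)=tx$ on $[0,s]$ and $\psi(x)=x$ on $[2s,\infty)$, affine in between. The balls of radius $2s$ about the $u_\sigma$ are disjoint. Let $\Psi:S_\omega\to S_\omega$ be the identity outside them, and be given in each of them by $(x,\theta)\mapsto(\psi(x),\theta)$ in polar coordinates. This map is $G$-equivariant and $2$-Lipschitz, it is $2t$-Lipschitz on each ball of radius $s$ about a $u_\sigma$, and it preserves $\mathcal E$.

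By \eqref{nearest}, the induced map $\Psi\D:\spt U\to X_\omega$ agrees with $\D$ on $\{r>2s\}$, is locally $2t$-Lipschitz on $\{r<s\}$, and satisfies $\dist(\Psi\D(\cdot),\Sing)=\psi\circ r$. So $U_s:=(\Psi\D)_\sharp U'$ is supported in $\Reg$. Since $\partial U'$ is supported in $\{r=s'\}$, and by \eqref{regpart},
$$\M(\partial U_s)\leq(2t)^{n-1}\M(\partial U'),\qquad\M(U^*-U_s)\leq(1+2^n)\,\|U\|(\{0<r\leq2s\}).$$
As $n\geq2$, we can choose $t$ so that $\M(\partial U_s)\leq s$. Then $\N(U^*-U_s)\to0$ as $s\to0$. Applying Lemma \ref{truncation} to $U_s$ shows that $U^*$ is tame.
\end{proof}

\section{Plateau solutions for hyperbolic groups}\label{sec:final}

\subsection{Preparations}

We first combine the estimates for the thick and thin parts.

\begin{lemme}\label{closing}
Let $D_j\in\I^c_n(X)$ satisfy $\sup_j\M(D_j)<\infty$ and $\M(\partial D_j)\to0$. Suppose that $D_j(f,\pi^1,\dots,\pi^n)\to0$ for all Lipschitz $f,\pi^1,\dots,\pi^n$ with $f=0$ on $\{\rho\leq\delta\}$. Then, along a subsequence, $\M(D_j+\partial W_j)\to0$ for some $W_j\in\I^c_{n+1}(X)$.
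\end{lemme}

\begin{proof}
We may assume that the measures $\rho_\sharp\|D_j\|$ converge weakly to a measure $\nu$ on $[0,1]$. By (C1) and Fatou's lemma, there is $s\in(\delta,2\delta)$ with $\nu(\{s\})=0$ such that, along a subsequence, the currents $Q_j=D_j\llcorner\{\rho>s\}$ are integral and bounded for $\N$. Replace the indicator function of $\{\rho>s\}$ by a Lipschitz cutoff equal to $0$ on $\{\rho\leq s\}$ and to $1$ on $\{\rho\geq s+\epsilon\}$. The hypothesis then gives $\limsup_j|Q_j(\phi)|=O(\nu([s,s+\epsilon]))$ for each fixed tuple $\phi$. So $Q_j\to0$ weakly.

Lemma \ref{thick} provides $W'_j\in\I^c_{n+1}(X)$ such that $D'_j=D_j+\partial W'_j$ satisfies $\|D'_j\|(\{\rho>2\delta\})\to0$. By (C1), there are $s_j\in(2\delta,3\delta)$ such that $B_j=D'_j\llcorner\{\rho\leq s_j\}$ is integral, $\M(D'_j-B_j)\to0$ and $\M(\partial B_j)\to0$. Apply Lemma \ref{thin} to $B_j$.
\end{proof}

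\subsection{Recovery of tame cycles}

\begin{prop}\label{recovery}
Let $C_i$ and $T_0$ be as in Lemma \ref{limit}, and let $U$ be a tame cycle homologous to $T_0$. There are $\hat C_j\in\mathscr C(h)$ with $\dF(\hat C_j,U)\to0$ and $\limsup_j\M(\hat C_j)\leq\M(U)$. In particular $\spherevol(h)\leq\M(U)$.
\end{prop}

\begin{proof}
Write $U=T_0+\partial R$, and let $U_j$ be as in the definition of tameness. Choose $s\in(0,\delta)$ such that $R'=R\llcorner\{\rho>s\}$ is integral. Lemma \ref{truncation} gives currents $R_j$, with compact supports in $\Reg$, such that $\N(R'-R_j)\to0$. Since $T_0+\partial R'-U$ is supported in $\{\rho\leq s\}$,
$$\epsilon_j:=\|T_0+\partial R_j-U_j\|(\{\rho\geq\delta\})\longrightarrow0.$$

Fix $j$, and take the maps $\ell_i$ of Lemma \ref{copy} for $K=\spt R_j\cup\spt U_j$. Then
$$D_{j,i}:=C_i+(\ell_i)_\sharp(\partial R_j-U_j)\ \rightharpoonup\ T_0+\partial R_j-U_j.$$
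Let $\Phi$ be the set of tuples $(f,\pi^1,\dots,\pi^n)$ of $1$-Lipschitz functions $X\to[-1,1]$ with $f=0$ on $\{\rho\leq\delta\}$. Every sequence in $\Phi$ is a test sequence, and the first entry of its ultralimit vanishes on $\{\rho<\delta\}$. Choosing an almost optimal tuple for each $i$, we deduce that $\lim_\omega\sup_{\phi\in\Phi}|D_{j,i}(\phi)|\leq\epsilon_j$. We can therefore pick $i=i(j)$ such that
$$\sup_{\phi\in\Phi}|D_{j,i}(\phi)|\leq\epsilon_j+\tfrac1j,\qquad\Lip(\ell_i)\leq1+\tfrac1j,\qquad\dF((\ell_i)_\sharp U_j,U_j)\leq\tfrac1j.$$

The currents $D_j:=D_{j,i(j)}$ have bounded mass, and $\partial D_j=-(\ell_i)_\sharp\partial U_j$ tends to $0$ in mass. As $X$ is bounded, the first inequality gives the remaining hypothesis of Lemma \ref{closing} by scaling. So along a subsequence, $\M(D_j+\partial W_j)\to0$ for some $W_j\in\I^c_{n+1}(X)$. Set
$$\hat C_j:=C_i+\partial\big((\ell_i)_\sharp R_j+W_j\big)=(\ell_i)_\sharp U_j+(D_j+\partial W_j).$$
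The first expression shows that $\hat C_j\in\mathscr C(h)$. The second shows that $\M(\hat C_j)\leq(1+\frac1j)^n\M(U_j)+o(1)$ and $\dF(\hat C_j,U_j)\to0$. Since $\M(U-U_j)\to0$, this finishes the proof.
\end{proof}

\subsection{Minimality and the singular set}

\begin{theo}\label{general}
Let $\Gamma$ be a torsion-free hyperbolic group, $n\geq2$, and $h\in H_n(\Gamma;\mathbb Z)\setminus\{0\}$. Then $\spherevol(h)>0$, and the following hold.
\begin{enumerate}
\item Every spherical Plateau solution for $h$ is isomorphic to a mass-minimizing cycle in $(S^\infty/\Gamma)_\omega$, which has mass $\spherevol(h)$ and gives no mass to $\Sing$.
\item There is such a cycle $T$, itself a spherical Plateau solution for $h$, for which $\spt T\cap\Sing$ is discrete.
\end{enumerate}
\end{theo}

\begin{proof}
Positivity is Corollary \ref{positive}. Take any minimizing sequence, and let $T_0$ be given by Lemma \ref{limit}. Intrinsic flat limits are unique up to isomorphism, so every spherical Plateau solution arises in this way. For any cycle $U$ homologous to $T_0$, Propositions \ref{deformation} and \ref{recovery} give
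$$\spherevol(h)\leq\M(U^*)\leq\|U\|(\Reg)\leq\M(U).$$
Since $\M(T_0)\leq\spherevol(h)$, equality holds throughout for $U=T_0$. This proves (1).

The cycle $T=T_0^*$ is homologous to $T_0$ and has the same mass. So it is mass-minimizing and gives no mass to $\Sing$. Its support meets $\Sing$ discretely by Proposition \ref{deformation}, and it is a spherical Plateau solution by Proposition \ref{recovery}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $M$ is aspherical, and its fundamental group is torsion-free and hyperbolic. Apply Theorem \ref{general} to $h_M$ and use \eqref{twodefs}.
\end{proof}

\section{Appendix}

\subsection{Currents in metric spaces}

Let $Y$ be complete, $k\geq1$ and $Q\in\I_k(Y)$. The following facts are standard; see \cite{AK00} and \cite[Sections 2 and 3]{Wenger07}.

\begin{itemize}
\item[(C1)] \emph{Slicing.} If $u$ is $1$-Lipschitz, then $Q\llcorner\{u\leq s\}$ is integral for almost every $s$. The slice $\langle Q,u,s\rangle=\partial(Q\llcorner\{u\leq s\})-(\partial Q)\llcorner\{u\leq s\}$ is supported in $\{u=s\}$, and
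$$\int_a^b\M(\langle Q,u,s\rangle)\,ds\leq\|Q\|(\{a<u<b\}).$$
\item[(C2)] \emph{Push-forwards and homotopies.} A Lipschitz map on $\spt Q$ which is locally $b$-Lipschitz multiplies mass by at most $b^k$. If $\spt Q$ is bounded and $\Theta$ is a Lipschitz map on $[0,1]\times\spt Q$, then
$$(\Theta_1)_\sharp Q-(\Theta_0)_\sharp Q=\partial\Theta_\sharp([0,1]\times Q)+\Theta_\sharp([0,1]\times\partial Q).$$
If $\Theta$ is $a$-Lipschitz in the first variable and locally $b$-Lipschitz in the second, then $\M(\Theta_\sharp([0,1]\times Q))\leq(k+1)ab^k\M(Q)$.
\item[(C3)] The group $\I_k(Y)$ is complete for $\N$. The mass measure of an integer rectifiable $k$-current is concentrated on a $\sigma$-compact set, and vanishes on $\mathcal H^k$-null sets.
\end{itemize}

The flat norm of $Q$ is the infimum of $\M(A)+\M(B)$ over integral currents with $Q=A+\partial B$. The intrinsic flat distance $\dF$ between two integral currents is the infimum of the flat norm of their difference, over isometric embeddings of their supports in a common complete space. It satisfies the triangle inequality, and it vanishes exactly when the currents are isomorphic, that is, related by an isometry of their supports \cite{SW11}.

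\begin{theo}[{\cite[Theorem 1.2]{Wenger11}}]\label{compactness}
Let $X$ be a bounded complete metric space, and let $Q_i\in\I_k(X)$ satisfy $\sup_i\N(Q_i)<\infty$. Along a subsequence, there are isometric embeddings $j_i$ of $X$ into a complete metric space $Y$ such that $(j_i)_\sharp Q_i$ converges in the flat norm to an element of $\I_k(Y)$.
\end{theo}

\begin{theo}[\cite{Wenger07}]\label{flat}
Let $Y$ be complete and $k\geq1$. Suppose there are $\epsilon_0,\gamma>0$ such that every $A\subset Y$ with $\diam A\leq\epsilon_0$ can be contracted to a point in $Y$ by a homotopy which is $(\gamma\diam A)$-Lipschitz in time and $\gamma$-Lipschitz in space.
\begin{enumerate}
\item A sequence in $\I_k(Y)$ which is bounded for $\N$ and converges weakly to $0$ converges to $0$ in the flat norm.
\item There are $\mu,c>0$ such that every cycle $Q\in\I_k(Y)$ with $\M(Q)\leq\mu$ bounds some $E\in\I_{k+1}(Y)$ with $\M(E)\leq c\,\M(Q)^{1+1/k}$ and
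$$\|E\|(B(y,r))\geq r^{k+1}/c\qquad\text{for }y\in\spt E,\ r\leq\dist(y,\spt Q).$$
\end{enumerate}
\end{theo}

The hypothesis implies the quasiconvexity and the local cone type inequalities assumed in \cite{Wenger07}, as shown in Section 3 there. Part (1) is Theorem 1.4 of that paper. Part (2) is the isoperimetric inequality for cycles of small mass in its Section 5, together with the growth estimate established in the proof of its Lemma 5.3. This estimate places $\spt E$ within distance $(c\M(E))^{1/(k+1)}$ of $\spt Q$. If $\spt Q$ is compact, it also makes $\spt E$ totally bounded, hence compact. We use part (2) only for Corollary \ref{positive}.

\subsection{Hyperbolic groups}

We use two properties of a torsion-free hyperbolic group $\Gamma$.

\begin{itemize}
\item[(G1)] The centralizer $\sigma$ of a nontrivial element is infinite cyclic and is the unique maximal cyclic subgroup containing that element. Moreover $g\sigma g^{-1}\cap\sigma=\{1\}$ for $g\notin\sigma$. See \cite[Chapter 8]{GDLH90}.
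\item[(G2)] There is $m\geq1$ such that $a^m$ and $b^m$ freely generate a free group whenever $a,b\in\Gamma$ do not commute. This is Fujiwara's theorem \cite{Fujiwara15} for the action of $\Gamma$ on its Cayley graph. It plays the role that Delzant's theorem \cite{Delzant96} plays in \cite{Song24}.
\end{itemize}

\end{document}
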